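\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem*{fulltwo}{Theorem 2 (Full Statement)}

\title{Sharp Bounds for Uniform Row Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform sample of $m$ rows of an $n\times d$ matrix can miss the rows that matter most. Cohen, Lee, Musco, Musco, Peng, and Sidford showed that it nevertheless yields leverage score overestimates whose expected sum is at most $nd/m$. Their work also shows that the sample is a $(1\pm\eps)$ spectral approximation once $O(nd\log d/(m\eps^2))$ rows of the matrix are reweighted.

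We find the optimal form of both statements. First, we identify the worst-case \emph{distribution} of the sum. In the increasing convex order, it is that of the $d^{\text{th}}$ smallest of $m$ random indices. In particular, the sum is at most $\frac nm\big(d+O(\sqrt{d\log(1/\delta)}+\log(1/\delta))\big)$ with probability $1-\delta$.

Second, we show that reweighting $O(nd/(m\eps^2))$ rows suffices if the weights may depend on the sample. More precisely, the worst-case number of rows is $\Theta\big(\frac nm\min\{\mu,d\sqrt\mu\}\big)$, where $\mu=\min\{m,d/\eps^2\}$. This holds for every $\eps$ below an absolute constant, including $\eps=0$. Thus $O(d/\eps^2)$ uniformly random rows approximate $99\%$ of any matrix.
\end{abstract}

\section{Introduction}

A standard way to speed up computations with a tall matrix $A\in\R^{n\times d}$ is to replace it with a few rescaled rows that preserve $\|Ax\|_2$ for every $x$. Such a \emph{spectral approximation} can be obtained by sampling each row $a_i^\top$ according to its leverage score $\tau_i=a_i^\top(A^\top A)^+a_i$ \cite{SS11}. These scores are expensive to compute. Uniform sampling costs nothing, but it fails when a few rows carry an entire direction.

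Cohen, Lee, Musco, Musco, Peng, and Sidford \cite{CLM15} discovered that a uniform sample is useful even then. Let $S$ be a uniformly random set of $m$ row indices. Estimate the score of row $i$ as if the only other rows were those in $S$:
\[
\tilde\tau_i=a_i^\top\Big(\sum_{j\in S\cup\{i\}}a_ja_j^\top\Big)^+a_i,\qquad Z=\sum_{i=1}^n\tilde\tau_i .
\]
Their main theorem says that $\tilde\tau_i\ge\tau_i$ for all $i$ and that $\E Z\le nd/m$. Resampling by the estimates therefore shrinks $A$, and repeating this gives fast algorithms.

They also explain why this works. Decreasing the weights of $O(nd\log d/(m\eps^2))$ rows makes all leverage scores so small that a uniform sample is a $(1\pm\eps)$ approximation of the reweighted matrix \cite[Lemmas 1 and 4]{CLM15}. This leads to a high probability bound $Z=O(nd\log d/m)$ \cite[Theorem 3]{CLM15}. Their Theorem 4 saves this logarithm in the size of the resampled matrix, though not in the bound on $Z$.

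Two questions remain. How large can $Z$ be, beyond its mean? And how much of $A$ does a uniform sample really approximate? For $m=O(d)$, the bound on $\E Z$ is already useful, while the reweighting statement is empty. We answer both questions.

\subsection{Our Approach}

Suppose that the rows of $A$ are generic and shrink very rapidly in length. Then $\tilde\tau_i$ is close to $1$ until $d$ sampled rows have appeared, and close to $0$ afterwards. Our first result is that no matrix is worse.

\begin{theorem}[Worst-Case Distribution of the Estimates]\label{thm:law}
Let $d\le m\le n$, let $S$ be a uniformly random $m$-subset of $[n]$, and let $X$ be its $d^{\text{th}}$ smallest element. For every nondecreasing convex $\varphi:\R\to\R$,
\[
\sup_{A\in\R^{n\times d}}\E\varphi(Z)=\E\varphi(X).
\]
Moreover, for every $A$ and every integer $t$, we have $\Pr[Z\ge t]\le e\cdot\Pr[X\ge t]$. With probability at least $1-\delta$,
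\[
Z\le\frac nm\Big(d+1+\sqrt{2dL}+2L\Big),\qquad\text{where }L=\ln(e/\delta).
\]
\end{theorem}

Since $\E X=d(n+1)/(m+1)\le nd/m$, the main theorem of \cite{CLM15} is the case $\varphi(u)=u$. For the proof, we draw a complex Gaussian vector whose inverse covariance is the Gram matrix of the sample, and use it to round the estimates to $0$ or $1$. The distribution of the rounded sum turns out to be the same for all generic matrices.

Our second result strengthens the bound on the sum to a statement about the whole quadratic form.

\begin{theorem}[Spectral Approximation after Reweighting]\label{thm:main}
Let $A\in\R^{n\times d}$, $m\le n/2$, $0\le\eps\le1$, and $\mu=\min\{m,d/\eps^2\}$. Let $S$ be a uniformly random $m$-subset of $[n]$. With probability at least $1-e^{-d}$, there is a diagonal matrix $W$ with entries in $[0,1]$ such that
\begin{equation}\label{eq:approx}
(1-\eps)A^\top W^2A\preceq\frac nm\sum_{i\in S}W_{ii}^2\,a_ia_i^\top\preceq(1+\eps)A^\top W^2A,
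\end{equation}
and only $O\big(\frac nm\min\{\mu,d\sqrt\mu\}\big)$ diagonal entries of $W$ differ from $1$.
\end{theorem}

Theorem \ref{thm:lower} gives a matching lower bound in all of $n,m,d,\eps$. The count is always $O(nd/(m\eps^2))$, which removes the logarithm from \cite{CLM15}. Below $\eps=d^{-1/2}$ the dependence on $\eps$ changes, and the count becomes $O(nd^{3/2}/(m\eps))$. After $O(nd/\sqrt m)$ rows are reweighted, the sample is exact. Unlike in \cite{CLM15}, our $W$ depends on $S$. This is necessary: for weights fixed in advance, the logarithm cannot be removed (Section \ref{sec:lower}).

The weights come from solving one semidefinite program and rounding its solution. The dual program asks whether the sample misjudges the sum of a truncated quadratic form over the rows. Such forms have order $d^2$ parameters, and their truncation can hide arbitrarily large values. We use the Gaussian vector from Theorem \ref{thm:law} to show that these large values can be confined to a small random set of rows. Off that set, a form behaves like an average of linear functions. On it, a VC dimension bound applies without logarithmic loss.

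\subsection{Road Map}
\begin{description}
\item[Sections \ref{sec:background} and \ref{sec:prelim}] Discuss earlier work, and collect notation and standard tools.
\item[Section \ref{sec:law}] Determine the worst-case distribution of the estimates (Theorem \ref{thm:law}).
\item[Section \ref{sec:delete}] Show that a sample dominates all but a few rows (Theorem \ref{thm:delete}).
\item[Section \ref{sec:deviation}] Deduce a uniform deviation bound for truncated quadratic forms.
\item[Section \ref{sec:reweight}] Construct the reweighting (Theorem \ref{thm:main}).
\item[Section \ref{sec:lower}] Prove that it is optimal (Theorem \ref{thm:lower}).
\item[Section \ref{sec:apps}] Give consequences for row sampling.
\end{description}

\section{Background}\label{sec:background}

\subsection{Estimating Importance from a Uniform Sample}
The method of \cite{CLM15} has been adapted to Lewis weights \cite{CP15} and ridge leverage scores \cite{CMM17}. The same bound on expected leverage appears in distribution-free regression \cite{MVZ21}. Its proof resembles the sampling lemma for LP-type problems \cite{GW01}. For nondegenerate problems of that type, the number of constraints violated by the optimum of a random sample has a universal distribution \cite{GW01,CG08}. Theorem \ref{thm:law} is an analogue for leverage scores, which are fractional and do not come from a single basis. The determinant identity in its proof is the one that normalizes volume sampling \cite{AB13,DW18}.

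\subsection{Removing the Logarithm}
Under moment assumptions, $O(d)$ independent samples approximate a covariance matrix \cite{SV13}, and weaker assumptions suffice for the lower bound \cite{Oli16}. We borrow the technique of Gaussian smoothing with a relative entropy penalty from \cite{AC11,Oli16}. Here the reference Gaussian is built from the sample itself, and no assumption on the rows is needed. Discarding or reweighting a few samples is also known to control the \emph{largest} eigenvalue, both for general distributions \cite{CSV17} and for sparse random graphs \cite{LLV17}.

If rows may be chosen freely, $O(d/\eps^2)$ of them suffice \cite{BSS12}. Later proofs use randomized barriers \cite{CMP16} or partial colorings \cite{RR20}. Recently, Vaughn \cite{Vau26} showed that a constant fraction of a random signing can be followed with small spectral error. These results measure error against $A^\top A$. In \eqref{eq:approx} it is measured against $A^\top W^2A$, which may be far smaller in some directions. This stronger guarantee is the one needed to bound leverage score estimates. We use the randomized barrier of \cite{CMP16} in our final rounding step.

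\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $C$ denotes an absolute constant that may change between occurrences. PSD means real symmetric positive semidefinite.

\subsection{Leverage Scores}
For $T\subseteq[n]$, let $M_T=\sum_{i\in T}a_ia_i^\top$. We call $A$ \emph{generic} if every $d$ of its rows are linearly independent. The Cauchy--Binet formula states that $\det M_T=\sum_{B\subseteq T,\,|B|=d}\det M_B$. We also use
\begin{equation}\label{eq:tau}
\tilde\tau_i=\sup_{x\in\R^d}\big(2a_i^\top x-x^\top M_{S\cup\{i\}}x\big),\qquad
1-\tilde\tau_i=\frac{\det M_{S\setminus\{i\}}}{\det M_{S\cup\{i\}}}.
\end{equation}
The second identity holds when its denominator is nonzero. The estimates of the sampled rows sum to the rank of $M_S$.

\subsection{Complex Gaussians}
For PSD $Y$, let $\CN(Y)$ be the law of $z=Y^{1/2}(u+\mathrm{i}v)/\sqrt2$, where $u,v$ are independent standard Gaussian vectors. For real $b$, the variable $|b^\top z|^2$ is exponential with mean $b^\top Yb$. If $M\succ0$, then $\CN(M^{-1})$ has density $\pi^{-d}\det(M)e^{-z^*Mz}$. Hence, for PSD $N$ and $Y$,
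\begin{gather}
\E_{z\sim\CN(M^{-1})}e^{-z^*Nz}=\frac{\det M}{\det(M+N)},\label{eq:gauss}\\
\mathrm{KL}\big(\CN(M^{-1}+Y)\,\big\|\,\CN(M^{-1})\big)=\tr(MY)-\ln\det(I+MY)\le\tr(MY).\label{eq:kl}
\end{gather}

\subsection{Sampling Models and Rademacher Averages}\label{sec:models}
We prove Theorem \ref{thm:main} in two models.
\begin{itemize}
\item \emph{Independent:} $S$ contains each $i$ independently with probability $p_i\in(0,1/2]$, and $m=\sum_ip_i$.
\item \emph{Uniform:} $S$ is a uniformly random subset of size $m\le n/2$, and $p_i=m/n$.
\end{itemize}
Let $s_i$ indicate whether $i\in S$, let $\xi_i=s_i-p_i$, and write $p(R)=\sum_{i\in R}p_i$. For $F\subseteq\R^n$, define
\[
\Rad(F)=\E\sup_{f\in F}\sum_i\sigma_is_if_i .
\]
Here the $\sigma_i$ are independent random signs, and the $s_i$ are always drawn from the independent model. This quantity is subadditive in $F$, and is unchanged by negating $F$ or taking its convex hull. We need three standard facts.

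\begin{fact}[Talagrand's Inequality \cite{KR05}]\label{fact:tal}
Suppose that $0\in F$ and that every $f\in F$ has $\|f\|_\infty\le B$ and $\sum_ip_if_i^2\le V$. In either model, for $x\ge1$, with probability at least $1-e^{-x}$,
\[
\sup_{f\in F}\Big|\sum_i\xi_if_i\Big|\le C\big(\Rad(F)+\sqrt{Vx}+Bx\big).
\]
\end{fact}
\noindent In the independent model this is the cited inequality combined with symmetrization. Appendix \ref{app:uniform} transfers it to the uniform model.

\begin{fact}[Contraction \cite{Mau16}]\label{fact:con}
Let $h$ be an $L$-Lipschitz function of two variables. If every $f\in F$ has the form $f_i=h(u_i,v_i)$ with $u\in U$ and $v\in V$, then $\Rad(F)\le\sqrt2L(\Rad(U)+\Rad(V))$.
\end{fact}

\begin{fact}[Polynomial Thresholds]\label{fact:vc}
Let $P_i$, for $i\in R$, be polynomials of degree at most $2$ on $\R^k$. Let $F$ consist of the indicator vectors of the sets $\{i\in R:P_i(\theta)>0\}$, for $\theta\in\R^k$. Then $\Rad(F)\le C\sqrt{k\,p(R)}$.
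\end{fact}
\noindent Indeed, these sets have VC dimension $O(k)$ \cite{War68}. Conditional on $S$, Dudley's bound \cite[Section 8.3]{Ver18} gives $C\sqrt{k|S\cap R|}$, and Jensen's inequality gives the fact.

\section{The Distribution of Leverage Score Estimates}\label{sec:law}

Theorem \ref{thm:law} rests on the following coupling.

\begin{lemma}[Universal Rounding]\label{lem:coupling}
If $A$ is generic and $m\ge d$, there is a random integer $X'$ with the same distribution as $X$ such that $\E[X'\mid S]=Z$.
\end{lemma}

\begin{proof}
Given $S$, draw $z\sim\CN(M_S^{-1})$. Given $z$, mark each $i\notin S$ independently with probability $e^{-|a_i^\top z|^2}$. Let $N$ be the number of marked indices, and set $X'=n-m+d-N$. By \eqref{eq:gauss}, for every $K$ disjoint from $S$,
\[
\Pr[\text{all of $K$ is marked}\mid S]=\frac{\det M_S}{\det M_{S\cup K}}.
\]
For $K=\{i\}$ this equals $1-\tilde\tau_i$, by \eqref{eq:tau}. The sampled estimates sum to $d$, so $\E[X'\mid S]=Z$.

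Now fix $0\le k\le n-m$ and group the pairs $(S,K)$ with $|K|=k$ by their union $T$. Each $d$-subset of $T$ lies in $\binom{m+k-d}{k}$ of the $m$-subsets of $T$. Cauchy--Binet therefore gives
\[
\E\binom Nk=\binom nm^{-1}\sum_{|T|=m+k}\ \sum_{\substack{S\subseteq T\\|S|=m}}\frac{\det M_S}{\det M_T}
=\binom nm^{-1}\binom n{m+k}\binom{m+k-d}{k}.
\]
Let $N_0=n-m+d-X$, which is the number of unsampled indices larger than $X$. A set $K$ consists of such indices exactly when it avoids the $d$ smallest elements of $T=S\cup K$. So $\E\binom{N_0}k$ is given by the same expression. These moments determine a distribution on $\{0,\dots,n-m\}$, so $N$ and $N_0$ have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
For generic $A$, Lemma \ref{lem:coupling} and Jensen's inequality give $\E\varphi(Z)\le\E\varphi(X)$. By the first formula in \eqref{eq:tau}, each $\tilde\tau_i$ is lower semicontinuous in $A$. Generic matrices are dense and $\varphi$ is continuous and nondecreasing, so the inequality holds for all $A$.

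For the reverse inequality, multiply row $i$ of a generic matrix by $\theta^i$ and let $\theta\to0$. The Cauchy--Binet expansion of $\det M_T$ is then dominated by the term of the $d$ smallest indices of $T$. By \eqref{eq:tau}, $\tilde\tau_i$ tends to $1$ if $i$ is among the $d$ smallest elements of $S\cup\{i\}$, and to $0$ otherwise. This condition says that $i\le X$. Thus $Z\to X$ for every $S$.

We pass to tails by a standard argument (see \cite{Ben04}). The probabilities $\Pr[X=k]=\binom{k-1}{d-1}\binom{n-k}{m-d}/\binom nm$ are log-concave in $k$, and hence so is $G(k)=\Pr[X\ge k]$. If $G(t)=1$ there is nothing to prove. If $G(t)=0$, use $\varphi(u)=(u-t+1)_+$. Otherwise put $\lambda=\ln(G(t-1)/G(t))>0$. Log-concavity gives $\Pr[X\ge u]\le G(t)e^{-\lambda(u-t)}$ for all real $u$. With $\varphi(u)=(1+\lambda(u-t))_+$, we get
\[
\Pr[Z\ge t]\le\E\varphi(X)=\lambda\int_{t-1/\lambda}^\infty\Pr[X\ge u]\,du\le e\,G(t).
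\]

Finally, let $t$ be the integer part of the claimed bound on $Z$. Since $Z\le n$, we may assume $t\le n$. The event $X\ge t$ says that $|S\cap[t-1]|\le d-1$. This count is hypergeometric, with mean $\nu=(t-1)m/n\ge d-1+\sqrt{2dL}+2L$. The Chernoff bound applies to it \cite{Hoe63}, and gives $G(t)\le\exp(-(\nu-d+1)^2/(2\nu))\le e^{-L}=\delta/e$.
\end{proof}

\section{One-Sided Approximation via Row Deletion}\label{sec:delete}

The same Gaussian vector shows that a sample dominates most rows in every direction at once.

\begin{theorem}[Domination after Deletion]\label{thm:delete}
Let $b_1,\dots,b_n\in\R^d$, let $x>0$, and let $T$ contain each $i$ independently with probability $q_i$. With probability at least $1-e^{-x}$, there is a set $R\subseteq[n]$ such that
\[
\sum_{i\in R}q_i\le8(d+x)\qquad\text{and}\qquad\sum_{i\notin R}q_ib_ib_i^\top\preceq10\sum_{i\in T}b_ib_i^\top .
\]
\end{theorem}

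\begin{proof}
Fix $\gamma>0$ and define
\[
H_T=\gamma I+\sum_{i\in T}b_ib_i^\top,\qquad\nu_T=\CN(H_T^{-1}),\qquad
\psi_T(z)=\frac12\sum_{i\notin T}q_i\big(1-e^{-|b_i^\top z|^2}\big).
\]
Form $T'$ by keeping each element of $T$ independently with probability $1/2$. Given $T'$, each $i\notin T'$ belongs to $T$ independently with probability at least $q_i/2$. So for every $z$,
\[
\E\big[e^{-z^*(H_T-H_{T'})z}\mid T'\big]\le e^{-\psi_{T'}(z)}.
\]
Multiply by $e^{\psi_{T'}(z)}$, integrate against $\nu_{T'}$, and use $\psi_T\le\psi_{T'}$. This gives
\[
\E\Big[\frac{\det H_{T'}}{\det H_T}\int e^{\psi_T}\,d\nu_T\Big]\le1 .
\]
By Cauchy--Binet, $\det H_{T'}$ is a multilinear polynomial of degree at most $d$ in the indicators of $T'$, with nonnegative coefficients. Hence $\E[\det H_{T'}\mid T]\ge2^{-d}\det H_T$, and $\E\int e^{\psi_T}d\nu_T\le2^d$. By Markov's inequality, $\ln\int e^{\psi_T}d\nu_T\le d+x$ with probability at least $1-e^{-x}$.

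Assume this event. Take any PSD $Y$, and put $y_i=b_i^\top Yb_i$ and $\rho=\CN(H_T^{-1}+Y)$. The Donsker--Varadhan inequality and \eqref{eq:kl} give
\[
\int\psi_T\,d\rho\le\mathrm{KL}(\rho\,\|\,\nu_T)+\ln\int e^{\psi_T}d\nu_T\le\tr(H_TY)+d+x .
\]
Under $\rho$, the variable $|b_i^\top z|^2$ is exponential with mean at least $y_i$. So $1-e^{-|b_i^\top z|^2}$ has mean at least $y_i/(1+y_i)\ge\frac12\min\{1,y_i\}$. Adding the terms with $i\in T$, we find that for all PSD $Y$,
\begin{equation}\label{eq:onesided}
\sum_{i=1}^nq_i\min\{1,y_i\}\le5\sum_{i\in T}y_i+4\gamma\tr Y+4(d+x).
\end{equation}
The event that \eqref{eq:onesided} holds for all $Y$ shrinks as $\gamma$ decreases. It therefore has probability at least $1-e^{-x}$ for $\gamma=0$ as well.

We now find $R$ greedily. Start with $Y=0$ and maintain $R=\{i:y_i\ge1\}$. While some $v$ satisfies $\sum_{i\notin R}q_i(b_i^\top v)^2>10\sum_{i\in T}(b_i^\top v)^2$, add to $Y$ the smallest positive multiple of $vv^\top$ that enlarges $R$. After at most $n$ steps, the required matrix inequality holds. Every step preserves the inequality $\sum_iq_i\min\{1,y_i\}\ge10\sum_{i\in T}y_i$. Together with \eqref{eq:onesided} at $\gamma=0$, this gives $\sum_{i\in R}q_i\le\sum_iq_i\min\{1,y_i\}\le8(d+x)$.
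\end{proof}

\section{Uniform Deviations of Truncated Quadratic Forms}\label{sec:deviation}

We work in either model of Section \ref{sec:models}. Set $b_i=a_i/\sqrt{p_i}$ and $\beta=d^{-1/2}$. For a pair $Y=(Y^+,Y^-)$ of PSD matrices, write
\[
y_i^\pm=b_i^\top Y^\pm b_i,\qquad y_i=y_i^++y_i^-,\qquad D_i=y_i^+-y_i^-,\qquad\Phi(Y)=\sum_ip_i\min\{1,y_i\}.
\]
Let $K_t=\{Y:\Phi(Y)\le t\}$. We need two truncations of $D_i$:
\[
f_i(Y)=\frac{D_i}{\max\{1,y_i\}},\qquad g_i(Y)=\max\big\{-2\beta,\min\{2\beta,D_i\}\big\}.
\]

\begin{lemma}[Uniform Deviation Bound]\label{lem:dev}
Let $0<\eta\le1$. With probability at least $1-e^{-d}$, every $Y$ satisfies
\[
\sum_i\xi_if_i(Y)\le\frac\eta2\,\Phi(Y)+\frac{Cd}\eta .
\]
If $\eta\le\beta$, the same statement holds with $g$ in place of $f$.
\end{lemma}

The obstacle is that $Y\in K_t$ can be huge on some rows, and the set of these rows varies with $Y$. The next lemma guesses this set with a success probability that does not depend on $n$ or $t$.

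\begin{lemma}[Guessing the Large Rows]\label{lem:guess}
For every $t\ge d$, there are random sets $R,R'\subseteq[n]$ with $p(R),p(R')\le Ct$ such that, for each fixed $Y\in K_t$:
\begin{enumerate}
\item $\sum_{i\notin R}p_iy_i\le20t$ with probability at least $e^{-4d}$;
\item $\{i:y_i>1\}\subseteq R'$ with probability at least $e^{-6d^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $T$ with probabilities $q_i=p_id/t\le1/2$ and apply Theorem \ref{thm:delete} with $x=2d+2$. Let $R$ be the resulting set, or $\emptyset$ if there is none. Then $p(R)\le40t$.

Fix $Y\in K_t$, so that $\sum_iq_i\min\{1,y_i\}\le d$. Since $1-q_i\ge e^{-2q_i}$, the set $T$ avoids $\{i:y_i>1\}$ with probability at least $e^{-2d}$. Independently, by Markov's inequality, the other rows contribute at most $2d$ to $\sum_{i\in T}y_i$ with probability at least $1/2$. So with probability at least $e^{-2d}/2-e^{-2d-2}\ge e^{-4d}$, Theorem \ref{thm:delete} succeeds and $\sum_{i\in T}y_i\le2d$. In this case $\sum_{i\notin R}q_iy_i\le20d$, which is the first claim.

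For the second, put $N=\sum_{i\notin R}p_ib_ib_i^\top$ and $c_i=(N^+)^{1/2}b_i$, so that $\sum_{i\notin R}p_ic_ic_i^\top\preceq I$. Draw an independent $d\times d$ standard Gaussian matrix $G$. If $\|G\|_F>5d$, set $R'=R$. Otherwise set
\[
R'=R\cup\big\{i\notin R:\|Gc_i\|+4\sqrt d\,\|c_i\|>d/\sqrt{20t}\big\}.
\]
By Chebyshev's inequality, $p(R'\setminus R)\le(20t/d^2)\cdot2(25d^2+16d^2)\le Ct$.

Suppose that the first claim holds for $Y$, and let $H=\frac d{\sqrt{20t}}(Y^++Y^-)^{1/2}N^{1/2}$. Then $\|H\|_F\le d$, and $\|Hc_i\|=d\sqrt{y_i/(20t)}$ for $i\notin R$. Shifting a symmetric set by $H$ multiplies its Gaussian measure by at least $e^{-\|H\|_F^2/2}$. Since $\E\|G\|_{\rm op}\le2\sqrt d$, we have $\|G-H\|_{\rm op}\le4\sqrt d$ with probability at least $e^{-d^2/2}/2$. On this event $\|G\|_F\le5d$, and $R'$ contains every $i$ with $y_i>1$. Finally, $e^{-4d}e^{-d^2/2}/2\ge e^{-6d^2}$.
\end{proof}

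\begin{proof}[Proof of Lemma \ref{lem:dev}]
Let $\chi(y)=\min\{1,(2-y)_+\}$, and split $g=g'+g''$ with $g'_i=\chi(y_i)g_i$. We claim that for $t\ge x\ge d$,
\begin{equation}\label{eq:level}
\Pr\Big[\sup_{Y\in K_t}\Big|\sum_i\xi_ih_i(Y)\Big|>C\sqrt{xt}\Big]\le e^{-x}.
\end{equation}
We prove this for $h=f$ and $h=g'$, and also for $h=g''$ when $t\ge d^2$.

\medskip\noindent\textbf{The functions $f$ and $g'$.}
Both satisfy $|h_i|\le2\min\{1,y_i\}$. Both are $O(1)$-Lipschitz functions of $(\sqrt{y_i^+},\sqrt{y_i^-})$. For $f$, note that it equals $\min\{r^2,1\}\cos2\theta$ in polar coordinates. For $g'$, note that it vanishes when $y_i\ge2$. Both are also $O(1)$-Lipschitz functions of
\[
u_i=D_i/y_i\in[-1,1]\qquad\text{and}\qquad v_i=y_i/(1+y_i)\in[0,1],
\]
where $u_i=0$ if $y_i=0$. Indeed, $f_i=u_i\min\{1,v_i/(1-v_i)\}$, while $g'_i$ vanishes when $v_i\ge2/3$.

Fix an outcome of the set $R$ from Lemma \ref{lem:guess}, and let
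\[
F_R=\Big\{h(Y):Y\in K_t,\ \sum_{i\notin R}p_iy_i\le20t\Big\}.
\]
We show that $\Rad(F_R)\le C\sqrt{dt}$ by treating the coordinates in $R$ and outside $R$ separately.

For those in $R$, draw $z^\pm\sim\CN(Y^\pm)$, $z\sim\CN(Y^++Y^-)$, and a standard exponential $\zeta$, all independently. Then
\[
u_i=\Pr\big[|b_i^\top z^+|^2>|b_i^\top z^-|^2\big]-\Pr\big[|b_i^\top z^-|^2>|b_i^\top z^+|^2\big],\qquad
v_i=\Pr\big[|b_i^\top z|^2>\zeta\big].
\]
So $v$ is an average of quadratic threshold indicators with $O(d)$ real parameters, and $u$ is a difference of two such averages. By Facts \ref{fact:con} and \ref{fact:vc}, these coordinates contribute at most $C\sqrt{d\,p(R)}\le C\sqrt{dt}$.

For those outside $R$, let $N=\sum_{i\notin R}p_ib_ib_i^\top$ and
\[
\Lambda=\sup_{z\in\R^d:\,z^\top Nz\le1}\ \sum_{i\notin R}\sigma_is_i|b_i^\top z|\ \ge0.
\]
Contraction removes the absolute values, so $\E\Lambda\le C\,\E\|(N^+)^{1/2}\sum_{i\notin R}\sigma_is_ib_i\|\le C\sqrt d$. For a real Gaussian $z$ with covariance $Y^\pm$, we have $\sqrt{y_i^\pm}=\sqrt{\pi/2}\,\E_z|b_i^\top z|$. By homogeneity,
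\[
\sum_{i\notin R}\sigma_is_i\sqrt{y_i^\pm}\le\sqrt{\pi/2}\;\Lambda\,\E_z\sqrt{z^\top Nz}\le C\Lambda\sqrt{\tr(NY^\pm)}\le C\Lambda\sqrt t .
\]
By Fact \ref{fact:con}, these coordinates also contribute at most $C\sqrt{dt}$.

Apply Fact \ref{fact:tal} to $F_R$ with $B=2$, $V=4t$, and $x+4d$ in place of $x$. The deviation over $F_R$ exceeds $C\sqrt{xt}$ with probability at most $e^{-x-4d}$. Now draw $R$ independently of $S$. If $S$ has a larger deviation at some $Y\in K_t$, then $h(Y)\in F_R$ with probability at least $e^{-4d}$ over $R$. The probability of such an $S$ is therefore at most $e^{4d}e^{-x-4d}$. This proves \eqref{eq:level}.

\medskip\noindent\textbf{The function $g''$.}
This function is supported on $\{i:y_i>1\}$. It factors as $g''_i=\beta u_iv_i$, where now
\[
u_i=\int_0^2\big(\mathbf 1[D_i>\beta\theta]-\mathbf 1[-D_i>\beta\theta]\big)\,d\theta,\qquad
v_i=\int_1^2\mathbf 1[y_i>\theta]\,d\theta .
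\]
These are linear threshold indicators with $O(d^2)$ parameters. Fix $R'$, and consider the $Y\in K_t$ with $\{i:y_i>1\}\subseteq R'$. By Facts \ref{fact:con} and \ref{fact:vc}, the corresponding vectors $g''(Y)$ have Rademacher average at most $C\beta\sqrt{d^2t}=C\sqrt{dt}$. Apply Fact \ref{fact:tal} with $B=2\beta$, $V=4\beta^2t$, and $x+6d^2$ in place of $x$. The resulting bound is
\[
C\Big(\sqrt{dt}+\beta\sqrt{(x+6d^2)t}+\beta(x+6d^2)\Big)\le C\sqrt{xt},
\]
where we used $t\ge d^2$. Averaging over $R'$ as before proves \eqref{eq:level}.

\medskip\noindent\textbf{Combining the scales.}
Let $C_1\ge1$ be at least twice the constant in \eqref{eq:level}. For $j\ge0$, put $x_j=3d\cdot2^j$ and $t_j=(4C_1/\eta)^2x_j$. If $\eta\le\beta$, then $t_j\ge d^2$. For either $f$ or $g$, the deviation on $K_{t_j}$ is at most $C_1\sqrt{x_jt_j}=\eta t_j/4$ for all $j$, except with probability $2\sum_je^{-x_j}\le e^{-d}$. For $Y\in K_{t_0}$ this bound is $O(d/\eta)$. For $Y\in K_{t_j}\setminus K_{t_{j-1}}$ it is at most $\eta\Phi(Y)/2$.
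\end{proof}

\section{Spectral Approximation via Reweighting}\label{sec:reweight}

We prove Theorem \ref{thm:main} in a form that also allows nonuniform sampling.

\begin{fulltwo}
In either sampling model, let $0\le\eps\le1$ and $\mu=\min\{m,d/\eps^2\}$. With probability at least $1-e^{-d}$, there is a diagonal $W$ with entries in $[0,1]$ such that
\[
(1-\eps)A^\top W^2A\preceq\sum_{i\in S}\frac{W_{ii}^2}{p_i}a_ia_i^\top\preceq(1+\eps)A^\top W^2A,
\qquad\sum_{i:W_{ii}\ne1}p_i\le C\min\{\mu,d\sqrt\mu\}.
\]
\end{fulltwo}

Appending zero columns to $A$ gives failure probability $\delta$, with $d$ replaced by $d+\lceil\ln(1/\delta)\rceil$. The proof uses a rounding lemma that adapts the online barrier method of \cite{CMP16}. We prove it in Appendix \ref{app:round}.

\begin{lemma}[Sparse Rounding]\label{lem:round}
Let $B_i$ be PSD matrices and $r_i\in(0,1]$, with $\sum_ir_iB_i\preceq N$. For $0<\eps\le1/2$, there are random $r_i'\in[0,1]$ such that always $-2\eps N\preceq\sum_i(r_i'-r_i)B_i\preceq2\eps N$, and
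\[
\Pr[r_i'\ne0]\le r_i+4\eps^{-2}\tr(N^+r_iB_i).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We look for $w_i=W_{ii}^2$. Define
\[
P(w)=\sum_ip_iw_ib_ib_i^\top,\qquad Q(w)=\sum_is_iw_ib_ib_i^\top,\qquad\kappa(w)=\sum_ip_i(1-w_i).
\]
Call $w\in[0,1]^n$ \emph{$\eps$-feasible} if $(1-\eps)P(w)\preceq Q(w)\preceq(1+\eps)P(w)$. This is the required approximation, and $w=0$ always satisfies it. Let $\OPT(\eps)$ be the minimum of $\kappa(w)$ over $\eps$-feasible $w$. This is a semidefinite program.

Put $\ell_i=\xi_iD_i-\eps p_iy_i$. Then $\sup_Y\sum_iw_i\ell_i$ is $0$ if $w$ is $\eps$-feasible, and $\infty$ otherwise. The cube is compact, so the minimax theorem gives, for every $\lambda>0$,
\begin{equation}\label{eq:dual}
\lambda\,\OPT(\eps)=\sup_Y\min_{w\in[0,1]^n}\Big(\lambda\kappa(w)+\sum_iw_i\ell_i\Big)=\sup_Y\sum_i\min\{\lambda p_i,\ell_i\}.
\end{equation}

\medskip\noindent\textbf{Case 1: $\mu\le d^2$.}
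If $\mu=m$, take $W=0$. So assume $\mu=d/\eps^2$, and set $\lambda=\eps/2$. Bound the $i^{\text{th}}$ minimum in \eqref{eq:dual} by the average that gives $\ell_i$ weight $1/\max\{1,y_i\}$. This yields
\[
\min\{\lambda p_i,\ell_i\}\le\xi_if_i(Y)-\eps p_i\min\{1,y_i\}+\lambda p_i\mathbf 1[y_i>1]\le\xi_if_i(Y)-\frac\eps2p_i\min\{1,y_i\}.
\]
By Lemma \ref{lem:dev} with $\eta=\eps$, we have $\OPT(\eps)\le Cd/\eps^2$ with probability at least $1-e^{-d}$.

Use this bound with $\eps'=\eps/20$ in place of $\eps$, and let $w$ attain $\OPT(\eps')$. Apply Lemma \ref{lem:round} with accuracy $\eps'$ to the indices with $1/2\le w_i<1$, taking
\[
r_i=1-w_i,\qquad B_i=\diag\big(p_ib_ib_i^\top,\ s_ib_ib_i^\top\big),\qquad N=2\diag\big(P(w),P(w)\big).
\]
Its hypothesis holds because $r_i\le w_i$ and $Q(w)\preceq2P(w)$. Set $w_i'=1-r_i'$ on these indices, and $w_i'=w_i$ elsewhere. Then $P(w')$ lies between $(1\pm4\eps')P(w)$, and $Q(w')$ lies between $(1\pm5\eps')P(w)$. So $w'$ is $\eps$-feasible. Since $N$ has rank at most $2d$,
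\[
\E\sum_{i:w_i'\ne1}p_i\le2\kappa(w)+8d/\eps'^2\le C\mu .
\]
Some outcome of the rounding meets this bound.

\medskip\noindent\textbf{Case 2: $\mu>d^2$.}
Let $\eta=\sqrt{d/\mu}=\max\{\eps,\sqrt{d/m}\}$, so that $\eps\le\eta\le\beta$. Set $\lambda=\beta$. We claim that
\[
\min\{\beta p_i,\ell_i\}\le\xi_ig_i(Y)-\eps p_i\min\{1,y_i\}.
\]
If $\xi_iD_i\le\xi_ig_i$, then $\ell_i$ is at most the right side. Otherwise $D_i$ was truncated and has the sign of $\xi_i$. Then $\xi_ig_i=2\beta|\xi_i|\ge2\beta p_i$, because $p_i\le1/2$, and the right side is at least $\beta p_i$. This proves the claim.

By \eqref{eq:dual} and Lemma \ref{lem:dev}, with probability at least $1-e^{-d}$,
\[
\beta\,\OPT(\eps)\le\sup_Y\,(\eta/2-\eps)\Phi(Y)+Cd/\eta .
\]
The first term is $0$ if $\eta=\eps$. Otherwise $\eta=\sqrt{d/m}$, and this term is at most $\eta m/2=d/(2\eta)$. Hence $\OPT(\eps)\le Cd/(\beta\eta)=Cd\sqrt\mu$.

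Let $w$ be optimal. Among the points of $[0,1]^n$ with the same values of $P$, $Q$, and $\kappa$, choose a vertex $w'$. These conditions amount to at most $d(d+1)+1\le3d^2$ linear equations, so $w'$ has at most $3d^2$ fractional coordinates. It is $\eps$-feasible, and $\sum_{i:w_i'\ne1}p_i\le\kappa(w)+3d^2\le Cd\sqrt\mu$.
\end{proof}

\section{Optimality of the Reweighting}\label{sec:lower}

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $d\ge2$, $2d\le m\le n/2$, $0\le\eps\le c$, and $\mu=\min\{m,d/\eps^2\}$. For some $A\in\R^{n\times d}$, with probability at least $c$, every diagonal $W$ with entries in $[0,1]$ that satisfies \eqref{eq:approx} has at least $c\frac nm\min\{\mu,d\sqrt\mu\}$ diagonal entries different from $1$.
\end{theorem}

\begin{proof}
Let $p=m/n$, let $c_0$ be a small constant chosen below, and assume $\eps^2\le c_0$. Set
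\[
\mu'=\min\{m/2,\,c_0d/\eps^2\}\ge d,\qquad h=\min\Big\{\binom d2,\lfloor\mu'\rfloor\Big\}\ge\frac d2,\qquad k=\Big\lfloor\frac{\mu'}{ph}\Big\rfloor,\qquad\lambda=pk .
\]
Then $1/2\le\mu'/(2h)\le\lambda\le\mu'/h$ and $hk\le n/2$. Take a simple graph on $[d]$ with $h$ edges whose degrees differ by at most one. Its maximum degree is at most $4h/d$. For each edge $\{j,l\}$, give $A$ a block of $k$ rows equal to $(e_j-e_l)^\top$. The remaining rows are zero.

We have $A^\top W^2A\preceq A^\top A\preceq(8kh/d)I$. So \eqref{eq:approx} implies that $E=\sum_i(s_i-p)W_{ii}^2a_ia_i^\top$ satisfies
\begin{equation}\label{eq:frob}
\|E\|_F^2\le d\,(8\eps\lambda h/d)^2\le64c_0\lambda h .
\end{equation}

The number of sampled rows in a block is hypergeometric, with mean $\lambda$ and variance between $\lambda/4$ and $\lambda$. By comparison with the binomial distribution \cite{Hoe63}, its fourth central moment is at most $3\lambda^2+\lambda\le5\lambda^2$. By H\"older's inequality, the negative part of its deviation from $\lambda$ has mean $\Omega(\sqrt\lambda)$. The Paley--Zygmund inequality then gives an absolute $c_1>0$ such that the count is at most $\lambda-c_1\sqrt\lambda$ with probability at least $c_1$. Call such a block \emph{deficient}. With probability at least $c_1/2$, at least $c_1h/2$ blocks are deficient.

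Suppose that fewer than $c_1\sqrt\lambda/(2p)$ rows of a deficient block are reweighted. Each reweighted row raises $\sum(s_i-p)W_{ii}^2$, summed over the block, by at most $p$. So the entry of $E$ at this edge has magnitude at least $c_1\sqrt\lambda/2$. By \eqref{eq:frob}, at most $256c_0h/c_1^2$ blocks are of this kind. Choose $c_0=c_1^3/1024$, so that this number is at most $c_1h/4$. The other deficient blocks contain at least
\[
\frac{c_1^2h\sqrt\lambda}{8p}=\Omega\Big(\frac{\sqrt{h\mu'}}p\Big)=\Omega\Big(\frac nm\min\{\mu,d\sqrt\mu\}\Big)
\]
reweighted rows.
\end{proof}

The dependence of $W$ on the sample is also essential. Sample independently at rate $p\le1/2$, and let $A$ consist of $\lfloor(\ln d)/(4p)\rfloor$ copies of each standard basis vector. Each block is missed entirely with probability at least $d^{-1/2}$. If a fixed $W$ leaves at least $d/2$ blocks nonzero, then with probability $1-o(1)$ one of them is missed, and no approximation with $\eps<1$ holds. A fixed $W$ must therefore change $\Omega(d\log d/p)$ rows.

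\section{Consequences for Row Sampling}\label{sec:apps}

The basic step of \cite{CLM15} resamples $A$ by the estimates $\tilde\tau_i$ and keeps $O(Z\log d)$ rows. By Theorem \ref{thm:law}, for every $m\ge d$ we have $Z=O(nd/m)$ except with probability $e^{-d}$. At failure probability $1/\mathrm{poly}(d)$, we have $Z\le(1+o(1))nd/m$. These statements concern the quality of the sample. We do not claim a faster running time for spectral approximation.

The nonuniform form of Theorem \ref{thm:main} describes what leverage score sampling preserves when the usual $\log d$ oversampling is omitted.

\begin{corollary}[Leverage Score Sampling without Oversampling]
Let $K>0$ and $0<\eps\le1$. Keep every row with $K\tau_i>1/2$, and sample each other row independently with probability $K\tau_i$. The expected number of rows is at most $2Kd$. With probability at least $1-e^{-d}$, there is a diagonal $W$ with entries in $[0,1]$ such that the corresponding rescaled rows of $WA$ form a $(1\pm\eps)$ spectral approximation of $WA$, and
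\[
\sum_{i:W_{ii}\ne1}\tau_i=O\big(d/(K\eps^2)\big).
\]
\end{corollary}

\begin{proof}
Row $i$ is included with probability at most $2K\tau_i$, and $\sum_i\tau_i\le d$. Apply Theorem \ref{thm:main} to the nonzero rows with $K\tau_i\le1/2$, using $p_i=K\tau_i$. Give the other rows weight $1$. They add the same PSD matrix to both quadratic forms, which preserves the approximation.
\end{proof}

\begin{thebibliography}{CLM+15}\small
\bibitem[AB13]{AB13} H. Avron and C. Boutsidis. Faster subset selection for matrices and applications. \emph{SIAM J. Matrix Anal. Appl.}, 2013.
\bibitem[AC11]{AC11} J.-Y. Audibert and O. Catoni. Robust linear least squares regression. \emph{Ann. Statist.}, 2011.
\bibitem[Ben04]{Ben04} V. Bentkus. On Hoeffding's inequalities. \emph{Ann. Probab.}, 2004.
\bibitem[BSS12]{BSS12} J. Batson, D. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 2012.
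\bibitem[CG08]{CG08} M. Campi and S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. \emph{SIAM J. Optim.}, 2008.
\bibitem[CLM+15]{CLM15} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015. arXiv:1408.5099.
\bibitem[CMM17]{CMM17} M. B. Cohen, C. Musco, and C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. \emph{SODA}, 2017.
\bibitem[CMP16]{CMP16} M. B. Cohen, C. Musco, and J. Pachocki. Online row sampling. \emph{APPROX}, 2016. arXiv:1604.05448.
\bibitem[CP15]{CP15} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem[CSV17]{CSV17} M. Charikar, J. Steinhardt, and G. Valiant. Learning from untrusted data. \emph{STOC}, 2017.
\bibitem[DW18]{DW18} M. Derezi\'nski and M. Warmuth. Reverse iterative volume sampling for linear regression. \emph{JMLR}, 2018.
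\bibitem[GW01]{GW01} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.}, 2001.
\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 1963.
\bibitem[KR05]{KR05} T. Klein and E. Rio. Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.}, 2005.
\bibitem[LLV17]{LLV17} C. Le, E. Levina, and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 2017.
\bibitem[Mau16]{Mau16} A. Maurer. A vector-contraction inequality for Rademacher complexities. \emph{ALT}, 2016.
\bibitem[MVZ21]{MVZ21} J. Mourtada, T. Va\v{s}kevi\v{c}ius, and N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919, 2021.
\bibitem[Oli16]{Oli16} R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields}, 2016.
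\bibitem[RR20]{RR20} V. Reis and T. Rothvoss. Linear size sparsifier and the geometry of the operator norm ball. \emph{SODA}, 2020.
\bibitem[SS11]{SS11} D. Spielman and N. Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 2011.
\bibitem[SV13]{SV13} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.}, 2013.
\bibitem[Vau26]{Vau26} T. Vaughn. Linear-size spectral sparsification by sign descent. arXiv:2611.27907, 2026.
\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[War68]{War68} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 1968.
\end{thebibliography}

\appendix
\section{Deferred Proofs}

\subsection{Samples of Fixed Size}\label{app:uniform}

We prove Fact \ref{fact:tal} in the uniform model. Let $p=m/n$. Order $[n]$ randomly and independently draw $J\sim\mathrm{Bin}(n,p)$. Let $S$ consist of the first $m$ indices, and let $S'$ consist of the first $J$. Then $S'$ follows the independent model. Write $\xi'$ for its centered indicator vector.

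Put $\alpha=\E(J-m)_+=\E(m-J)_+$. Given $S$, an index in $S$ belongs to $S'$ with probability $1-\alpha/m$. An index outside $S$ belongs to $S'$ with probability $\alpha/(n-m)$. In both cases,
\[
\E[\xi_i'\mid S]=\Big(1-\frac{\alpha}{m(1-p)}\Big)\xi_i .
\]
Since $J-m$ is an integer, $2\alpha=\E|J-m|\le\E(J-m)^2=m(1-p)$. So the factor in parentheses is at least $1/2$.

The map $\Psi(\xi)=\sup_{f\in F}|\sum_i\xi_if_i|$ is a seminorm. Jensen's inequality gives $\|\Psi(\xi)\|_{L^x}\le2\|\Psi(\xi')\|_{L^x}$ for $x\ge1$. Integrating the tail bound for the independent model shows that the right side is at most $C(\Rad(F)+\sqrt{Vx}+Bx)$. Finally, by Markov's inequality, $\Psi(\xi)$ exceeds $e\|\Psi(\xi)\|_{L^x}$ with probability at most $e^{-x}$. \qed

\subsection{Sparse Rounding}\label{app:round}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Restrict to the range of $N$ and change basis so that $N=I$. Write $H_i=r_iB_i$ and process the indices in order. Before step $i$, define the two slack matrices
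\[
\Gamma_\pm=\eps I+\sum_{j<i}\big(\eps H_j\pm(r_j'-r_j)B_j\big).
\]
We show by induction that they are always positive definite and that $\E\Gamma_\pm^{-1}\preceq\eps^{-1}I$. Set
\[
\pi_i=\min\Big\{1,\ r_i+\frac2\eps\tr\big(H_i(\Gamma_+^{-1}+\Gamma_-^{-1})\big)\Big\}.
\]
Let $r_i'=r_i/\pi_i\le1$ with probability $\pi_i$, and let $r_i'=0$ otherwise.

Each slack $\Gamma$ changes to $\Gamma+\zeta H_i$, where $\zeta=\eps\pm(r_i'/r_i-1)$. If $\pi_i=1$, then $\zeta=\eps$ and the slack only grows. Otherwise, every eigenvalue $\theta$ of $\Gamma^{-1/2}H_i\Gamma^{-1/2}$ lies in $[0,\eps\pi_i/2]$. Since $|\zeta|\le2/\pi_i$, we have $|\zeta\theta|\le1/2$, so the new slack is positive definite. Conditional on the past, $\E\zeta=\eps$ and $\E\zeta^2\le1/\pi_i$. Hence
\[
\E\frac1{1+\zeta\theta}\le\E\big[1-\zeta\theta+2\zeta^2\theta^2\big]\le1-\eps\theta+\frac{2\theta^2}{\pi_i}\le1 .
\]
The conditional expectation of the new inverse is therefore at most $\Gamma^{-1}$, which completes the induction.

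It follows that $\Pr[r_i'\ne0]=\E\pi_i\le r_i+4\eps^{-2}\tr H_i$. At the end, both slacks are positive definite and $\sum_iH_i\preceq I$. This gives $-2\eps I\preceq\sum_i(r_i'-r_i)B_i\preceq2\eps I$.
\end{proof}

\end{document}
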